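\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fU}{{\mathfrak{U}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fj}{{\mathfrak{j}}}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
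\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Sum Rule for Every Weight]{Szeg\H{o}'s Theorem for Canonical Systems: a Sum Rule for Every Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Eichinger and Yuditskii expressed the entropy of a canonical system as an integral of a nonnegative function of its coefficients in the Arov gauge. We extend their identity to the entropy with an arbitrary measurable weight. The coefficient side is a sum of squares built from solutions of a Riccati equation, and nothing is assumed about the spectrum. As an application, we show that the local Szeg\H{o} condition on an open set is stable under square integrable perturbations of an arbitrary coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{s.1}

Let $\mu$ be a probability measure on the unit circle with infinite support, density $\mu'$, and Verblunsky coefficients $\alpha_n$. Szeg\H{o}'s theorem \cite[Theorem~1.8.6]{S11} is the identity
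\begin{equation}\label{e.sz}
\int \log\frac1{\mu'(\theta)}\,\frac{d\theta}{2\pi}=\sum_{n=0}^\infty \log\frac1{1-|\alpha_n|^2}.
\end{equation}
The terms on the right are nonnegative, so one can read off exactly which coefficients give a finite integral. Simon calls such an equivalence a gem.

The integral in \eqref{e.sz} diverges as soon as $\mu'$ is too small near one point, and the identity then carries no information about the rest of the circle. The remedy is to insert a weight. The simplest result of this kind \cite[Theorem~2.8.1]{S05} is
\begin{equation}\label{e.sz1}
\int (1-\cos\theta)\log\mu'(\theta)\,d\theta>-\infty\;\Leftrightarrow\;
\sum_{n=0}^\infty\big(|\alpha_{n+1}-\alpha_n|^2+|\alpha_n|^4\big)<\infty .
\end{equation}
Sum rules with general polynomial weights are known for Jacobi matrices and on the circle; see \cite{NPVY,GZ,BSZ}. Their coefficient sides contain terms of both signs, and extracting a gem from them is delicate, as the recent counterexample \cite{Y} to Lukic's conjecture shows. A weight that vanishes on an interval poses a further problem, since the spectrum on that interval is then unrestricted.

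For canonical systems, Bessonov and Denisov \cite{BD17,BD} described the Szeg\H{o} class by two-sided estimates. Damanik, Eichinger and Yuditskii \cite{DEY} then found the exact counterpart of \eqref{e.sz} by passing to the Arov gauge. This gauge was studied systematically in \cite{BLY}, and further trace formulas that apply to canonical systems were obtained by Eckhardt and Kostenko \cite{EK}. The sum rules in these works involve specific weights. In \cite{BD17,BD,DEY} the weight is the Poisson kernel.

We prove here that the identity of \cite{DEY} is one member of a family of sum rules with nonnegative integrands, and that this family covers all weights. A weight may have zeros of any order, or be the indicator function of a Borel set. The proof uses the fact that $-\log(1-|w|^2)$ is a squared norm in the Dirichlet space, on which $SU(1,1)$ acts unitarily. Suragan \cite{Su} used this fact to prove the nonlinear Hausdorff--Young inequality, and he observed that it turns \eqref{e.sz}, for finitely many nonzero coefficients, into the Pythagorean theorem. We combine it with an energy flux identity, in the spirit of Lax--Phillips scattering theory, which remains valid when the entropy is infinite.

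Section~\ref{s.2} contains the sum rule, Theorem~\ref{t.main}, and its consequences. We prove the sum rule in Section~\ref{s.3} and treat smooth weights in Section~\ref{s.4}. Appendix~\ref{a.1} transfers the identity to an arbitrary gauge.

\section{Setting and Main Result}\label{s.2}

We use the conventions of \cite{DEY}. A \emph{canonical system} is the equation
\begin{equation}\label{e.cs}
\pd_t\fA(z,t)\fj=\fA(z,t)\big(-izA(t)+B(t)\big),\quad \fA(z,0)=I,\quad
\fj=\begin{bmatrix}-1&0\\0&1\end{bmatrix},
\end{equation}
where $A\ge0$ and $B=-B^*$ are locally integrable on $[0,\infty)$, $\tr A\fj=\tr B\fj=0$, and $\int_0^\infty\tr A\,dt=\infty$. For a matrix $\fA=[\fa_{jk}]$ we write $\fA\star\z=(\fa_{11}\z+\fa_{12})/(\fa_{21}\z+\fa_{22})$. The \emph{Schur spectral function} is
$$
w(z)=\lim_{t\to\infty}\fA(z,t)\star\z,\qquad z\in\bbC_+,
$$
the limit being the same for all $|\z|\le1$. For a measurable function $f:\bbR\to\bbC$ we define the \emph{weighted entropy}
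$$
\cI_f(w)=\frac1\pi\int_\bbR|f(x)|^2\log\frac1{1-|w(x)|^2}\,\frac{dx}{1+x^2}\in[0,\infty],
$$
with the convention $0\cdot\infty=0$.

The system is in the \emph{Arov gauge}, or A-gauge, if $A+B$ is upper triangular and $\tr B=0$. In this case \cite[Theorem~2.1]{DEY} states that
\begin{equation}\label{e.dey}
\cI_1(w)=\int_0^\infty\Big(\tr A(t)-2\sqrt{\det A(t)}\Big)dt .
\end{equation}
A change of the variable $t$ affects neither side, and we use it to arrange that $\frac12\tr A+\sqrt{\det A}=1$. Systems in the A-gauge are then parametrized by arbitrary measurable functions $s:\bbR_+\to\overline\bbD$:
\begin{equation}\label{e.AB}
A=\begin{bmatrix}\frac{1+|s|^2}2&s\\ \bar s&\frac{1+|s|^2}2\end{bmatrix},\quad
B=\begin{bmatrix}0&s\\-\bar s&0\end{bmatrix},\quad
\tr A-2\sqrt{\det A}=2|s|^2 .
\end{equation}
We call $s$ the \emph{coefficient} of the system and set $s(t)=0$ for $t<0$.

The Schur spectral function of the system restricted to $[t,\infty)$ is $\cE(z,t)=\fA(z,t)^{-1}\star w(z)$. For $t\in\bbR$ put
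$$
u(z,t)=-\frac{\fa_{21}(z,t)}{\fa_{22}(z,t)}\quad(z\in\bbC_+),\qquad
u(z,t)=\overline{\cE(\bar z,t)}\quad(z\in\bbC_-).
$$
Then $u$ is analytic in $z$, $|u|\le1$, and $u(i,t)=0$. In both half planes, differentiation gives the Riccati equation (cf.\ \cite{BLY})
\begin{equation}\label{e.ric}
\pd_tu=iz(u-\bar s)(1-su)+su^2-\bar s .
\end{equation}
In fact $u(z,\cdot)$ is the only solution that stays in $\overline\bbD$ for all $t\in\bbR$. Indeed, this requirement fixes the value at $t=0$: let $t\to-\infty$ if $z\in\bbC_+$, and $t\to+\infty$ if $z\in\bbC_-$. For almost every $x$, the boundary values $u_\pm(x,t)=u(x\pm i0,t)$ exist for all $t$ and solve \eqref{e.ric} with $z=x$.

Consider the sequence
$$
\psi(z,t)=\Big(\big(\overline{s(t)}-u(z,t)\big)\,u(z,t)^n\Big)_{n\ge0}
$$
and its boundary values $\psi_\pm(x,t)$. Let $\cF$ be the space of functions $f=c+f_0$ with $c\in\bbC$ and $f_0\in L^2(\bbR)$. For $f\in\cF$ we define $\Psi_f=(\Psi_{f,n})_{n\ge0}$ by
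\begin{equation}\label{e.Psi}
\Psi_f(t)=c\,\psi(i,t)+\frac1{2\pi}\int_\bbR f_0(x)\big(\psi_+(x,t)-\psi_-(x,t)\big)\frac{dx}{1+ix}.
\end{equation}
The integral converges absolutely in each coordinate. By Cauchy's formula,
\begin{equation}\label{e.rz}
\Psi_{r_z}(t)=\psi(z,t)\quad\text{for}\quad r_z(x)=\frac{x-i}{x-z},\quad z\in\bbC\setminus\bbR .
\end{equation}

\begin{theorem}\label{t.main}
For every canonical system \eqref{e.cs}, \eqref{e.AB} and every $f\in\cF$,
\begin{equation}\label{e.main}
\cI_f(w)=2\int_\bbR\sum_{n=0}^\infty|\Psi_{f,n}(t)|^2\,dt ,
\end{equation}
where the value $+\infty$ is allowed.

Let $f$ be any measurable function, and let $f^{(k)}\in\cF$ satisfy $|f^{(k)}|\le|f|$ and $f^{(k)}\to f$ a.e. Then $\cI_f(w)<\infty$ if and only if $\Psi_{f^{(k)}}$ converges in $L^2(\bbR;\ell^2)$. In this case \eqref{e.main} holds with $\Psi_f$ defined as the limit.
\end{theorem}

For $f=1$ we have $\Psi_1=(\bar s,0,0,\dots)$, and \eqref{e.main} is \eqref{e.dey}. The proof does not use \eqref{e.dey}.

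\begin{remark}
If $f_0\in H^2(\bbC_-)$, then $\psi_-$ does not contribute to \eqref{e.Psi}. Hence $\Psi_f(t)$ vanishes for $t<0$, and for $t>0$ it depends only on the restriction of $s$ to $[0,t]$. This form of the sum rule is available for every weight $W$ such that $W$ and $\log W$ are integrable against $dx/(1+x^2)$: take $f$ outer in $\bbC_-$ with $|f|^2=W$, and $f^{(k)}=f/(1+ix/k)$. For general $f$, the integrand at $t$ depends on $s$ on both sides of $t$.
\end{remark}

\begin{remark}
The equality $u_+=u_-$ on a set is the reflectionless property. By Remling's theorem \cite{R11}, which builds on \cite{BP} and was proved in the A-gauge in \cite{BLY}, right limits are reflectionless on the essential support of the absolutely continuous spectrum. When $f$ is the indicator function of a bounded Borel set, \eqref{e.main} identifies the entropy on that set with the integrated square of a defect in this property.
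\end{remark}

Every nonnegative integrable rational weight has the form $|\vp|^2$, where $\vp$ is as in the next statement.

\begin{corollary}\label{c.rat}
Let $\vp$ be a rational function of degree $N$ with $\vp(\infty)=0$ and all poles in $\bbC_+$, and let $f=(1+ix)\vp$. Then $\cI_f(w)<\infty$ if and only if $\Psi_{f,0},\dots,\Psi_{f,N-1}\in L^2(\bbR_+)$. In the case of simple poles, with $u_k=u(z_k,t)$,
\begin{equation}\label{e.rat}
\frac1\pi\int_\bbR\Big|\sum_{k=1}^N\frac{c_k}{x-z_k}\Big|^2\log\frac1{1-|w|^2}\,dx
=2\int_0^\infty\sum_{k,l=1}^Nc_k\bar c_l\frac{(\bar s-u_k)(s-\bar u_l)}{1-u_k\bar u_l}\,dt .
\end{equation}
\end{corollary}

\begin{remark}
Multiple poles correspond to $z$-derivatives of \eqref{e.rz}. For example, let $f=(x-x_0)/(x-i)$ with $x_0\in\bbR$, so that $\Psi_f=\psi(i,\cdot)+(i-x_0)\pd_z\psi(i,\cdot)$. By \eqref{e.ric}, $\pd_zu(i,\cdot)=-i\bar g$, where $g'=s-(1+|s|^2)g$ and $g(0)=0$. We obtain a counterpart of \eqref{e.sz1}:
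\begin{equation}\label{e.ex}
\frac1\pi\int_\bbR\frac{(x-x_0)^2}{(1+x^2)^2}\log\frac1{1-|w|^2}\,dx
=2\int_0^\infty\Big(|s-(1-ix_0)g|^2+(1+x_0^2)|sg|^2\Big)dt .
\end{equation}
\end{remark}

Let $b(z)=(z-i)/(z+i)$. We write $f\in C^\infty(\widehat\bbR)$ if $f\circ b^{-1}$ extends to a smooth function on the unit circle. This class contains $C_c^\infty(\bbR)$ and embeds continuously in $\cF$.

\begin{theorem}\label{t.smooth}
Let $f\in C^\infty(\widehat\bbR)$.
\begin{itemize}
\item[(a)] Let $s,\tilde s$ be coefficients with Schur spectral functions $w,\tilde w$. If $s-\tilde s\in L^2$, then $\cI_f(w)<\infty$ if and only if $\cI_f(\tilde w)<\infty$.
\item[(b)] If $s\in L^4$, then $\cI_f(w)<\infty$ if and only if $f(-i\pd_t)\bar s\in L^2(\bbR)$.
\end{itemize}
\end{theorem}

In particular, local integrability of $\log(1-|w|^2)$ on an open set $\Omega$ survives every $L^2$ perturbation of the coefficient, whatever the unperturbed system is. For $s\in L^4$ it holds precisely when the Fourier transform of $\bar s$ belongs to $L^2_{\rm loc}(\Omega)$. For Schr\"odinger operators, the preservation of absolutely continuous spectrum under $L^2$ perturbations is due to Deift and Killip \cite{DK} for the free background and to Killip \cite{K} for periodic ones. The closest predecessors of (b) are the local sufficient condition in \cite{K} and the theorem of Golinskii and Zlato\v s \cite{GZ} on polynomial weights and $\ell^4$ Verblunsky coefficients.

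\begin{remark}
The exponent $4$ in (b) cannot be increased. Take $s(t)=(1+t)^{-1/4}$ and $f=x/(x-i)$. Since $s$ has bounded variation, $f(-i\pd_t)\bar s\in L^2$. On the other hand, $g\ge\frac12(1-e^{-2t})s$, so $\cI_f(w)=\infty$ by \eqref{e.ex}.
\end{remark}

\section{Proof of the Main Theorem}\label{s.3}

We first collect some properties of $\fA(z,\tau,t)=\fA(z,\tau)^{-1}\fA(z,t)$ for $\tau\le t$. This matrix function is entire and has determinant one. It belongs to $SU(1,1)$ for real $z$, and in $\bbC_+$ it satisfies $\fA^*\fj\fA\ge\fj$ and $\fA\fj\fA^*\ge\fj$; see \cite[Sections~2 and~3]{DEY}. Thus, for $\Im z\ge0$, the map $\z\mapsto\fA\star\z$ sends $\bbD$ into $\bbD$, and
$$
|\fa_{22}|^2\ge1+|\fa_{12}|^2,\qquad|\fa_{22}|^2\ge1+|\fa_{21}|^2 .
$$
For real $z$ the map is onto and these inequalities are equalities.

At $z=i$ we have $\fa_{21}=0$ and $\log|\fa_{22}|^2=\int_\tau^t(1+|s|^2)\ge t-\tau$. For $z\in\bbC_+$ put $\e=\e(z)=\e(\bar z)=1-|b(z)|$. The Schwarz lemma and Harnack's inequality give
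\begin{equation}\label{e.harn}
|\fa_{21}|\le(1-\e)|\fa_{22}|,\qquad|\fa_{22}|^2\ge e^{\e(t-\tau)/2},
\end{equation}
and therefore
\begin{equation}\label{e.contr}
\big|\pd_\z\big(\fA(z,\tau,t)\star\z\big)\big|=|\fa_{21}\z+\fa_{22}|^{-2}\le\e^{-2}e^{-\e(t-\tau)/2},\qquad|\z|\le1 .
\end{equation}
From $w=\fA\star\cE$ we get, for $t\ge0$ and almost everywhere on $\bbR$,
\begin{equation}\label{e.wE}
\frac{1-|w|^2}{1-|u_+|^2}=\frac{1-|\cE|^2}{|1-u_+\cE|^2}.
\end{equation}
Finally, $\cE(i,\tau)=\fA(i,\tau,t)\star\cE(i,t)$, and $\cE(z,t)=e^{-izt}w(z)$ for $t<0$. Hence there is $t_*\in[0,\infty]$ such that $|\cE(i,t)|<1$ for $t<t_*$, while $\cE(\cdot,t)$ is a unimodular constant for $t\ge t_*$.

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\bbR,dx/2\pi)$, and $P_\pm$ are the orthogonal projections onto $H^2(\bbC_\pm)$. For $f\in\cF$ we set
$$
\vp=\frac f{1+ix},\qquad\delta_n=u_-^n-u_+^n,\qquad
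D_f(t)=\sum_{n=1}^\infty\frac1n\big\|P_+\big(\vp\,\delta_n(\cdot,t)\big)\big\|^2 .
$$
We will compute $D_f(T)$ in terms of the coefficient, and its limit as $T\to\infty$ in terms of $w$.

\begin{lemma}\label{l.flux}
For $f\in\cF$ and $T\ge0$ we have, in $[0,\infty]$,
\begin{equation}\label{e.flux}
D_f(T)=\int_{-\infty}^T\sum_{n=0}^\infty|\Psi_{f,n}(t)|^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $f\in L^2$. Write $\hat F(\xi)=\frac1{2\pi}\int F(x)e^{-ix\xi}dx$, so that $P_+$ restricts $\hat F$ to $\xi>0$. If $(1+|x|)F$ and $(1+|x|)G$ belong to $L^2$, then
\begin{equation}\label{e.green}
\langle ixF,P_+G\rangle+\langle P_+F,ixG\rangle=-\int_0^\infty\big(\hat F\,\overline{\hat G}\,\big)'d\xi=\hat F(0)\overline{\hat G(0)} .
\end{equation}
Put $F_n=\vp\delta_n$ and $M_n=\hat F_n(0)$. Then $F_0=0$, $\|(1\pm ix)F_n\|\le2\|f\|$, and $\Psi_{f,n}=M_{n+1}-\bar sM_n$.

For $t\le0$ we have $\delta_n=e^{inxt}\bar w^n$, and so $M_n(t)=\widehat{\vp\bar w^n}(-nt)$. Thus $\int_{-\infty}^0|M_n|^2dt=\frac1n\|P_+(\vp\bar w^n)\|^2$, which is \eqref{e.flux} for $T=0$.

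By \eqref{e.ric}, the $L^2$-valued functions $t\mapsto F_n$, $n\ge1$, are Lipschitz and satisfy the linear system
$$
\tfrac1n\pd_tF_n=ix\big((1+|s|^2)F_n-\bar sF_{n-1}-sF_{n+1}\big)+sF_{n+1}-\bar sF_{n-1}.
$$
Pair this with $P_+F_n$, take twice the real part, and sum over $n\le N$. The terms without $x$ telescope, and the others combine by \eqref{e.green}. We find
\begin{align*}
\pd_t\sum_{n=1}^N\frac{\|P_+F_n\|^2}n
&=(1+|s|^2)\sum_{n=1}^N|M_n|^2-2\Re\sum_{n=1}^{N-1}\bar sM_n\overline{M_{n+1}}\\
&\qquad+2\Re\big(s\langle(1-ix)F_{N+1},P_+F_N\rangle\big)\\
&=\sum_{n=0}^{N-1}|\Psi_{f,n}|^2+R_N,
\end{align*}
where $R_N=|sM_N|^2+2\Re\big(s\langle(1-ix)F_{N+1},P_+F_N\rangle\big)$. Since $|M_N|^2=2\Re\langle ixF_N,P_+F_N\rangle$, we have
$$
|R_N|\le8\|f\|\,\|P_+F_N\|\le16\|f\|^2 .
$$
Integrating over $(0,T)$ and letting $N\to\infty$, we obtain \eqref{e.flux} provided that $P_+F_N\to0$ for every $t\in(0,T)$.

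Now $\vp u_+^N\to0$ in $L^2$, because $|u_+|<1$. The other part of $P_+F_N$ is $P_+(\bar\cE^NP_+\vp)$. The contraction $G\mapsto P_+(\bar\cE^NG)$ of $H^2(\bbC_+)$ multiplies the kernel $(x-\bar z)^{-1}$, $z\in\bbC_+$, by $\overline{\cE(z,t)}^{\,N}$. It therefore tends strongly to zero if $t<t_*$. This proves \eqref{e.flux} when $T\le t_*$, and for all $T$ when $P_+\vp=0$. If $P_+\vp\ne0$ and $t\ge t_*$, then $\|P_+F_N\|\to\|P_+\vp\|>0$, so that $D_f(t)=\infty$. As \eqref{e.flux} holds at $t_*$, both of its sides are then infinite for $T\ge t_*$. This settles the case $f\in L^2$.

To include the constants, we consider $r_{iy}$ as $y\to+\infty$. Since $r_{iy}/(1+ix)=-i(x-iy)^{-1}$ belongs to $H^2(\bbC_-)$,
$$
D_{r_{iy}}(T)\le\sum_{n=1}^\infty\frac1n\Big\|\frac{u_+^n}{x-iy}\Big\|^2
=\frac1{2\pi}\int_\bbR\frac{\log|\fa_{22}(x,T)|^2}{x^2+y^2}\,dx\to0 .
$$
Here we used that $1/\fa_{22}\in H^\infty$, so that the integral is finite for $y=1$. Applying \eqref{e.flux} to $r_{iy}-r_{iy'}\in L^2$, we see that $\psi(iy,\cdot)$ converges in $L^2((0,T);\ell^2)$. In particular $u(iy,\cdot)$ converges in $L^2(0,T)$ to some $u_\infty$. Integration of \eqref{e.ric} gives
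$$
\Big|\int_0^t(u(iy,\tau)-\bar s)(1-su(iy,\tau))\,d\tau\Big|\le\frac{1+2t}y,
$$
whence $(u_\infty-\bar s)(1-su_\infty)=0$ a.e. Since $|s|,|u_\infty|\le1$, the vanishing of either factor means that $u_\infty=\bar s$. Thus $\psi(iy,\cdot)\to0$ in $L^2((-\infty,T);\ell^2)$.

For $f=c+f_0$, we apply \eqref{e.flux} to $f-cr_{iy}\in L^2$ and let $y\to\infty$. The square root of each side of \eqref{e.flux} satisfies the triangle inequality in $f$, and the claim follows.
\end{proof}

\begin{lemma}\label{l.lim}
For $f\in\cF$ we have $\lim_{T\to\infty}D_f(T)=\frac12\cI_f(w)$.
\end{lemma}

\begin{proof}
Write $L=-\log(1-|w|^2)$, so that $\frac12\cI_f(w)=\frac1{2\pi}\int|\vp|^2L\,dx$.

Suppose first that $S=\{x:|w(x)|=1,\ \vp(x)\ne0\}$ has positive measure. We must show that $D_f(T)\to\infty$. For $m\in\bbZ$ let $\Pi_m$ be the projection onto $b^mH^2(\bbC_+)$. It tends strongly to $0$ as $m\to+\infty$ and to $I$ as $m\to-\infty$. Multiplication by $u_-^n=\bar\cE^n$ preserves the kernel of $\Pi_m$. Since $u(i,T)=0$, multiplication by $u_+^n$ maps the range of $\Pi_{m-n}$ into that of $\Pi_m$. Taking $m=\lfloor n/2\rfloor$, we get
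$$
\|P_+(\vp\delta_n)\|\ge\|\Pi_m(\vp\delta_n)\|\ge\|\vp u_+^n\|-\kappa_n,\qquad
\kappa_n=\|\Pi_m\vp\|+\|(I-\Pi_{m-n})\vp\| .
$$
The numbers $\kappa_n$ do not depend on $T$ and tend to zero. On the real line, $|u_+(\cdot,T)|=|w_T|$ for the Schur function $w_T=\fA(\cdot,T)\star0$. Since $w_T^n\to w^n$ pointwise in $\bbC_+$, the boundary values converge weak-$*$. Hence $\liminf_T\|\vp u_+^n\|\ge\|\vp w^n\|\ge\|\vp1_S\|$, and Fatou's lemma yields
$$
\liminf_{T\to\infty}D_f(T)\ge\sum_{n=1}^\infty\frac1n\big(\|\vp1_S\|-\kappa_n\big)_+^2=\infty .
$$

From now on we assume that $L<\infty$ a.e.\ on $\{\vp\ne0\}$. Let $\cD$ be the Dirichlet space of analytic functions $h=\sum h_n\z^n$ in $\bbD$, modulo constants, with
$$
\|h\|_\cD^2=\sum_{n\ge1}n|h_n|^2=\frac1\pi\iint_\bbD|h'|^2 .
$$
For $\Im z\ge0$ define $(C_T(z)h)(\z)=h(\fA(z,T)\star\z)$. A change of variables gives
$$
\|C_T(z)h\|_\cD^2=\frac1\pi\iint_{\fA(z,T)\star\bbD}|h'|^2 .
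$$
Thus $C_T(z)$ is a contraction, it is unitary for real $z$, and by \eqref{e.contr} it tends strongly to zero as $T\to\infty$ for $z\in\bbC_+$. Its matrix entries in the basis $\{\z^n\}$ are analytic on the closed upper half plane. It follows that
\begin{equation}\label{e.out}
P_-(C_TG)\to0\quad\text{for every }G\in L^2(\bbR;\cD).
\end{equation}
Indeed, $P_-(C_TG)$ vanishes for $G\in H^2(\bbC_+;\cD)$, and it equals $C_T(z)h/(x-z)$ for $G=h/(x-z)$ with $h\in\cD$ and $z\in\bbC_+$. These functions span a dense subspace.

At points where $|w(x)|<1$, let $Y(x)=-\log(1-\overline{w(x)}\z)\in\cD$. Then $\|Y(x)\|_\cD^2=L(x)$. Since $u_-=(\bar w\fa_{11}-\fa_{21})/(\fa_{22}-\bar w\fa_{12})$, we have, modulo constants,
$$
C_TY=\log(1-u_+\z)-\log(1-u_-\z)=\sum_{n\ge1}\frac{\delta_n}n\z^n .
$$
By unitarity,
\begin{equation}\label{e.cons}
\sum_{n\ge1}\frac{|\delta_n(x,T)|^2}n=L(x),
\end{equation}
and therefore $D_f(T)\le\frac12\cI_f(w)$.

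For the opposite inequality, let $X_k=\{L\le k\}$ and $\vp_k=\vp1_{X_k}$. By \eqref{e.out} with $G=\vp_kY$, we have $P_-(\vp_k\delta_n)\to0$ as $T\to\infty$ for each $n$. Since $|\delta_n|\le2$ and $\vp_k\to\vp$ in $L^2$, also $P_-(\vp\delta_n)\to0$. Hence, for all $N$ and $k$,
\begin{equation}\label{e.low}
\liminf_{T\to\infty}D_f(T)\ge\liminf_{T\to\infty}\sum_{n=1}^N\frac{\|\vp\delta_n\|^2}n
\ge\frac1{2\pi}\int_{X_k}|\vp|^2L\,dx-\sup_{T\ge0}\sum_{n>N}\frac{\|\vp_k\delta_n\|^2}n .
\end{equation}

We claim that the last term tends to zero as $N\to\infty$. Let $d\omega=dx/(\pi(1+x^2))$. The quotient in \eqref{e.wE} is at most $\Re\frac{1+u_+\cE}{1-u_+\cE}$. This is the boundary value of a positive harmonic function that equals $1$ at $i$, so its $\omega$-integral is at most $1$. Thus, for $\theta>0$, the set
$$
Z=\{x\in X_k:1-|u_+(x,T)|^2<\theta\}
$$
satisfies $\omega(Z)\le\theta e^k$. By \eqref{e.cons}, $Z$ contributes at most $k\|\vp1_Z\|^2$ to the last sum in \eqref{e.low}, and this is small for small $\theta$, uniformly in $T$. On $X_k\setminus Z$ we have $1-|u_+|^2\ge\theta$ and, by \eqref{e.wE}, $1-|u_-|^2\ge e^{-k}\theta^2/4$. So on this set $\sum_{n>N}|\delta_n|^2/n\to0$ uniformly in $x$ and $T$, and the claim follows. It remains to let $N\to\infty$ and then $k\to\infty$ in \eqref{e.low}.
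\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $f\in\cF$, combine the two lemmas. Now let $f$ be measurable. If $\cI_f(w)<\infty$, dominated convergence gives $\cI_{f^{(k)}-f^{(l)}}(w)\to0$ and $\cI_{f^{(k)}}(w)\to\cI_f(w)$. By \eqref{e.main} and linearity, $\Psi_{f^{(k)}}$ converges, and its limit satisfies \eqref{e.main}. Conversely, if $\Psi_{f^{(k)}}$ converges, then $\cI_f(w)<\infty$ by \eqref{e.main} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.rat}]
Formula \eqref{e.rat} follows from \eqref{e.main} and \eqref{e.rz} by summing a geometric series. In general, list the poles $z_1,\dots,z_N$ with multiplicity and put $Q(\z)=\prod_k(1-u(z_k,t)\z)$. The generating function of $\psi$ is $(\bar s-u)/(1-u\z)$. By \eqref{e.rz} and its $z$-derivatives, $\sum_n\Psi_{f,n}\z^n=P/Q$ for a polynomial $P$ of degree less than $N$. Thus $P$ is a truncation of $Q\sum_{n<N}\Psi_{f,n}\z^n$. On the unit circle, $\prod_k\e(z_k)\le|Q|\le2^N$ by \eqref{e.harn}. Therefore $\sum_n|\Psi_{f,n}|^2\le C\sum_{n<N}|\Psi_{f,n}|^2$ with $C$ independent of $t$.
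\end{proof}

\section{Smooth Weights and the Local Szeg\H{o} Condition}\label{s.4}

In this section $\|\cdot\|_p$ is the $L^p$ norm in $t\in\bbR$ of a scalar or $\ell^2$-valued function. Note that $1+|z|\le2/\e$ and $|\Im z|\ge\e/2$, where $\e=\e(z)$. The first lemma reduces estimates for smooth $f$ to estimates at nonreal points.

\begin{lemma}\label{l.red}
Let $\Theta$ be a linear map from $C^\infty(\widehat\bbR)$ to sequences of tempered distributions, continuous in each coordinate. Suppose that $\|\Theta(r_z)\|_2\le K\e(z)^{-m}$ for some $K,m\ge0$ and all nonreal $z$. Then $\Theta(f)\in L^2(\bbR;\ell^2)$ for all $f\in C^\infty(\widehat\bbR)$.
\end{lemma}

\begin{proof}
Put $\beta=b(z)$ for $z\in\bbC_+$ and $\beta=1/b(z)$ for $z\in\bbC_-$, so that $|\beta|=1-\e$. In these two cases we have, respectively,
$$
r_z=(1-\beta)\sum_{k\ge0}\beta^kb^{-k},\qquad r_z=(1-\beta)\sum_{k\ge0}\beta^kb^{k+1},
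$$
with convergence in $C^\infty(\widehat\bbR)$. The $L^2$ norm is lower semicontinuous under convergence of distributions. Hence Cauchy's formula on the circle $\e=1/(k+2)$ gives $\|\Theta(b^j)\|_2\le eK(|j|+2)^{m+1}$ for all $j\in\bbZ$. Every $f\in C^\infty(\widehat\bbR)$ is a series in the functions $b^j$ with rapidly decreasing coefficients, and the lemma follows.
\end{proof}

\begin{lemma}\label{l.lip}
Let $u,\tilde u$ correspond to the coefficients $s,\tilde s$. Then, for nonreal $z$,
\begin{equation}\label{e.lip}
|u(z,t)-\tilde u(z,t)|\le8\e^{-3}\int_\bbR e^{-\e|t-\tau|/2}|s(\tau)-\tilde s(\tau)|\,d\tau .
\end{equation}
In particular, $\|u(z,\cdot)-\tilde u(z,\cdot)\|_p\le32\,\e^{-4}\|s-\tilde s\|_p$ for $p\ge1$.
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{e.ric} by $\Phi(u,s)$. For $|u|\le1$,
$$
|\Phi(u,s)-\Phi(u,\tilde s)|\le(4|z|+2)|s-\tilde s|\le8\e^{-1}|s-\tilde s| .
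$$
Let $z\in\bbC_+$. We may assume $t>0$. The flow of \eqref{e.ric} from time $\tau$ to time $t$ is $G_\tau(v)=(v\fa_{11}-\fa_{21})/(\fa_{22}-v\fa_{12})$, with the entries of $\fA(z,\tau,t)$. By \eqref{e.harn},
$$
|G_\tau'(v)|=|\fa_{22}-v\fa_{12}|^{-2}\le\e^{-2}e^{-\e(t-\tau)/2}\quad\text{for }|v|\le1-\e .
$$
The function $\tau\mapsto G_\tau(\tilde u(z,\tau))$ equals $u(z,t)$ at $\tau=0$ and $\tilde u(z,t)$ at $\tau=t$. Its derivative is $G_\tau'(\tilde u)\big(\Phi(\tilde u,\tilde s)-\Phi(\tilde u,s)\big)$, and $|\tilde u|\le1-\e$. This proves \eqref{e.lip} in $\bbC_+$.

For $z\in\bbC_-$ we argue in the same way with $\tau\mapsto\fA(\bar z,t,\tau)\star\tilde\cE(\bar z,\tau)$ on $[t,\infty)$, using \eqref{e.contr}. This function starts at $\tilde\cE(\bar z,t)$ and tends to $\cE(\bar z,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.smooth}]
We will use the condition
\begin{equation}\label{e.gam}
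\limsup_{t\to+\infty}|\cE(i,t)|<1 .
\end{equation}
It forces $t_*=\infty$, and hence $\gamma=\sup_{t\in\bbR}|\cE(i,t)|<1$. By the Schwarz--Pick lemma, it then implies that
\begin{equation}\label{e.in}
1-|u(z,t)|\ge\tfrac12(1-\gamma)\e(z),\qquad z\in\bbC\setminus\bbR,\ t\in\bbR .
\end{equation}
Below, $C$ denotes constants independent of $z$.

(a) Assume that $f\not\equiv0$ and $\cI_f(w)<\infty$. Then $|w|<1$ on a set of positive measure. By \eqref{e.wE} and H\"older's inequality, for $t\ge0$,
$$
0<\int(1-|w|^2)^{1/5}d\omega\le\Big(\int(1-|\cE|^2)\,d\omega\Big)^{1/5}\Big(\int|1-u_+\cE|^{-1/2}d\omega\Big)^{4/5}.
$$
The first integral on the right is at most $1-|\cE(i,t)|^2$. The second is at most $\sqrt2$, because $(1-u\cE)^{-1/2}$ takes values in the sector $|\arg|\le\pi/4$ and equals $1$ at $i$. Thus \eqref{e.gam} holds for $s$. By \eqref{e.lip} at $z=-i$, it holds for $\tilde s$ as well.

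On the region \eqref{e.in}, the map $(u,s)\mapsto((\bar s-u)u^n)_{n\ge0}\in\ell^2$ has Lipschitz constant at most $C\e^{-3/2}$. Lemma~\ref{l.lip} now gives
$$
\|\psi(z,\cdot)-\tilde\psi(z,\cdot)\|_2\le C\e^{-6}\|s-\tilde s\|_2 .
$$
By \eqref{e.rz} and Lemma~\ref{l.red}, $\Psi_f-\tilde\Psi_f\in L^2(\bbR;\ell^2)$. Theorem~\ref{t.main} shows that $\cI_f(\tilde w)<\infty$. The converse follows by symmetry.

(b) Lemma~\ref{l.lip} with $\tilde s=0$ shows that $\cE(i,t)\to0$, so that \eqref{e.in} holds, and that $\|u(z,\cdot)\|_4\le C\e^{-4}$. Equation \eqref{e.ric} can be written as
$$
\pd_tu=izu-(1+iz)\bar s+\rho,\qquad\rho=iz|s|^2u+(1-iz)su^2 ,
$$
where $|\rho|\le4\e^{-1}|s||u|$. Let $v$ be the bounded solution of $\pd_tv=izv-(1+iz)\bar s$. Then $\bar s-v=r_z(-i\pd_t)\bar s$, and
$$
\|u-v\|_2\le|\Im z|^{-1}\|\rho\|_2\le C\e^{-6}.
$$
The coordinates of $\psi$ with $n\ge1$ have $\ell^2$ norm at most $C\e^{-1/2}(|s|+|u|)|u|$. Consequently
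$$
\Theta(f)=\Psi_f-\big(f(-i\pd_t)\bar s,0,0,\dots\big)
$$
satisfies $\|\Theta(r_z)\|_2\le C\e^{-9}$. By Lemma~\ref{l.red}, $\Theta(f)\in L^2(\bbR;\ell^2)$, and Theorem~\ref{t.main} completes the proof.
\end{proof}

\begin{appendix}

\section{The Sum Rule in an Arbitrary Gauge}\label{a.1}

The A-gauge simplifies the proof, but the integrand in \eqref{e.main} does not depend on the gauge. Consider any system \eqref{e.cs}, continued by $A=\frac12I$ and $B=0$ for $t<0$. The matrix $A-\sqrt{\det A}\,\fj$ is nonnegative and singular, so it equals $\eta\eta^*$ for a column $\eta(t)$. Define the rows
$$
y(z,t)=\begin{bmatrix}0&1\end{bmatrix}\fA(z,t)\ \ (z\in\bbC_+),\qquad
y(z,t)=\begin{bmatrix}-\overline{w(\bar z)}&1\end{bmatrix}\fA(z,t)\ \ (z\in\bbC_-),
$$
and let $\psi(z,t)$ be the sequence of Taylor coefficients of
\begin{equation}\label{e.gen}
\z\mapsto\frac{y(z,t)\eta(t)}{y_1(z,t)\z+y_2(z,t)},\qquad\z\in\bbD .
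\end{equation}

\begin{proposition}
With this $\psi$ in \eqref{e.Psi}, Theorem~\ref{t.main} holds for every canonical system \eqref{e.cs}. In particular, the left-hand side of \eqref{e.rat} equals
$$
2\int_0^\infty\bigg(\sum_{k,l=1}^Nc_k\bar c_l\frac{y(z_k,t)A(t)y(z_l,t)^*}{y(z_k,t)\,\fj\,y(z_l,t)^*}-\Big|\sum_{k=1}^Nc_k\Big|^2\sqrt{\det A(t)}\bigg)dt ,
$$
and the integrand is nonnegative.
\end{proposition}

\begin{proof}
For the system \eqref{e.AB} we may take $\eta=\begin{bmatrix}1&\bar s\end{bmatrix}^T$, and $y$ is proportional to $\begin{bmatrix}-u&1\end{bmatrix}$. Thus \eqref{e.gen} equals $(\bar s-u)/(1-u\z)$, in agreement with Section~\ref{s.2}.

A change of the variable $t$ preserves $\|\Psi_f(t)\|_{\ell^2}^2dt$. A gauge transformation $\fA\mapsto\fA\fU$, with $\fU(t)\in SU(1,1)$ absolutely continuous and $\fU(0)=I$, preserves $w$. It replaces $y$, $A$, $\eta$ by $y\fU$, $\fU^{-1}A(\fU^{-1})^*$, $\fU^{-1}\eta$. On the function \eqref{e.gen} it therefore acts by
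$$
h(\z)\mapsto\frac{h(\fU\star\z)}{\fU_{21}\z+\fU_{22}} .
$$
This operator does not depend on $z$ and preserves the $H^2(\bbD)$ norm, finite or not. Hence $\|\Psi_f(t)\|_{\ell^2}$ is unchanged.

Every system can be brought to the A-gauge in this way (cf.\ \cite[Appendix~B]{DEY}): if $y(i,t)=\begin{bmatrix}p&q\end{bmatrix}$, take
$$
\fU=\frac1{\sqrt{|q|^2-|p|^2}}\begin{bmatrix}q&-\bar p\\-p&\bar q\end{bmatrix}.
$$
This proves the first statement. For the second, note that the $H^2(\bbD)$ inner product of the functions \eqref{e.gen} built from two rows $y$ and $\tilde y$ is $y\eta\eta^*\tilde y^*/(y\,\fj\,\tilde y^*)$.
\end{proof}

Taking $B=0$, we obtain the weighted sum rules in the Potapov--de Branges gauge, which is the setting of \cite{BD17,BD}.

\end{appendix}

\end{document}
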